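\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\B{{\mathcal B}}
\def\S{{\mathcal S}}

\begin{document}

\title[An orthogonal pair among any $k$ vectors]{Sets of vectors over finite fields with an orthogonal pair among any $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every non-degenerate symmetric bilinear form on $\F_q^n$, we find the exact maximum size of a set of non-zero vectors with an orthogonal pair among any $k$ of its elements, provided that $q\ge 2k-3$ and $n\ge 2k^2$. For $k=3$ we find the maximum for all $q$ and all $n$. This extends theorems of Mohammadi and Petridis.
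\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Erd\H{o}s asked how many non-zero vectors of $\R^n$ can be chosen so that any three of them include an orthogonal pair. Rosenfeld~\cite{Rose} showed that the answer is $2n$, and Deaett~\cite{Dea} found a short proof. When three is replaced by a large number $k$, a union of $k-1$ orthogonal bases is far from optimal~\cite{AlSz}.

Over a finite field a vector may be orthogonal to itself, and sets of pairwise orthogonal vectors can then be exponentially large. Over $\F_2$ their maximum size was found by Berlekamp~\cite{Ber} and Graver~\cite{Grav}. Ahmadi and Mohammadian~\cite{AM} treated fields of odd order and began the study of Erd\H{o}s' question in this setting. Mohammadi and Petridis~\cite{MP} answered it for $k=3$ over most fields of odd order, and over $\F_2$ in high dimension. The variant in which self-orthogonal vectors are forbidden behaves quite differently; see~\cite{BBIR,CH,HMMW}.

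In this paper we answer the question for general $k$ when the order of the field is at least $2k-3$ and the dimension is not too small. We also settle all remaining cases of $k=3$.

\subsection{Notation and definitions}
Throughout, $\B$ is a non-degenerate symmetric bilinear form on $\F_q^n$. A set of non-zero vectors is \emph{$(k,2)$-orthogonal} if any $k$ of its elements include two orthogonal ones. The largest size of such a set is $\S_{k,2}=\S_{k,2}(q,n,\B)$. We always write
\[
r=k-1 .
\]
Distinct vectors $x,y$ are \emph{adjacent} if $\B(x,y)\ne0$, and all graph terminology refers to this relation. Thus a set is $(k,2)$-orthogonal exactly when its cliques have size at most $r$. The set of neighbours of $v$ in the set under discussion is $N(v)$, and $\deg v=|N(v)|$.

A vector $x$ is \emph{isotropic} if $\B(x,x)=0$. A subspace is \emph{totally isotropic} if $\B$ vanishes on it, and \emph{anisotropic} if it has no non-zero isotropic vector. Maximal totally isotropic subspaces are called \emph{generators}. They all have the same dimension $d$, and we put
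\[
\delta=n-2d .
\]
For a generator $V$, the space $V^\perp/V$ is anisotropic of dimension $\delta$. A \emph{point} is a one-dimensional subspace, two subspaces are \emph{disjoint} if they meet in $\{0\}$, and $V^*=V\setminus\{0\}$. The standard basis is $e_1,\dots,e_n$, and $e=e_1+\dots+e_n$.

We recall the classification of forms.
\begin{itemize}
\item For odd $q$, the space is an orthogonal sum of $d$ hyperbolic planes and an anisotropic space of dimension $\delta\le2$. It is \emph{hyperbolic} if $\delta=0$. In that case the generators fall into two families, and two generators belong to the same family if and only if their intersection has even codimension in each.
\item For even $q$ we have $d=\lfloor n/2\rfloor$, and $\B$ is alternating or equivalent to the dot product. For the dot product the isotropic vectors form $e^\perp$. If $n$ is even, every generator contains $e$. If $n$ is odd, $e^\perp$ is non-degenerate and $V^\perp=V\oplus\langle e\rangle$ for every generator $V$.
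\end{itemize}
Our results are stated in terms of
\[
F_k=(k-1)(q^d-1)+c_k,
\]
where
\[
c_k=\begin{cases}
\delta\binom k2, & q\text{ odd},\ \delta\ge1;\\
0, & q\text{ odd},\ \delta=0,\ d\text{ even};\\
-(k-3)(q-1), & q\text{ odd},\ \delta=0,\ d\text{ odd};\\
0, & q\text{ even},\ \B\text{ alternating};\\
-(k-2)(q-1), & q\text{ even},\ \B\text{ the dot product},\ n\text{ even};\\
2k-3, & q\text{ even},\ n\text{ odd}.
\end{cases}
\]

\subsection{Previous results}
The strongest earlier results that we know are those of~\cite{MP}. They give $\S_{3,2}$ for odd $q\ge7$, and for all odd $q$ when $\delta=0$. For $q=2$ they give $\S_{3,2}$ for the alternating form, and for the dot product when $n\ge21$ is odd or $n\ge18$ is even. For general $k$ and odd $q\ge k$, \cite[Theorem~2.3]{MP} states that
\begin{equation}\label{eq:MP}
\S_{k,2}\le\frac{q}{q-k+1}\,(k-1)(q^{n/2}+1).
\end{equation}
When $\delta\geq 1$, this exceeds the natural lower bound by a factor of about $q^{\delta/2}$.

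\subsection{Lower bounds on $\S_{k,2}$}
In the following examples $2\le r\le q$. For $k=3$, the first three are variants of constructions in~\cite{AM,MP}.

\begin{example}\label{ex:1}
Suppose that $\delta=0$. Give $\F_q^d\oplus\F_q^d$ the form $u\cdot v'+v\cdot u'$. Let $J$ be the identity matrix if $q$ is even, and a skew-symmetric matrix of rank $2\lfloor d/2\rfloor$ if $q$ is odd. Take the generator $\{0\}\oplus\F_q^d$ and $r-1$ of the generators $V_\lambda=\{(u,\lambda Ju)\}$, $\lambda\in\F_q$. They are pairwise disjoint, except that for odd $q$ and odd $d$ any two $V_\lambda$ meet in the same point. If $d\ge2$, or if $k=3$, their non-zero vectors form a $(k,2)$-orthogonal set of size $F_k$.

For the dot product with $q$ even and $d\ge2$, write the space as the orthogonal sum of an alternating space and a non-alternating plane. Add the isotropic point of the plane to each of $r$ pairwise disjoint generators of the first summand. This gives $r(q^d-q)+q-1=F_k$ vectors.
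\end{example}

\begin{example}\label{ex:2}
Let $q$ be even, $n$ odd and $d\ge r-1$. In $e^\perp$ take generators $V_i=\{(u,\lambda_iu)\}$, $1\le i\le r$, as above. There are vectors $y_i=(u_i,\lambda_iu_i)$ with
\[
\B(y_i,y_j)=(\lambda_i+\lambda_j)\,u_i\cdot u_j=1\qquad(i\ne j).
\]
Indeed, these equations can be solved successively with $u_i\in e_i+\langle e_1,\dots,e_{i-1}\rangle$ for $i<r$ and $u_r\in\langle e_1,\dots,e_{r-1}\rangle$. Let $S$ consist of the independent sets $V_i^*\cup\{e+y_i\}$ and $r-1$ non-zero multiples of $e$. A clique containing a multiple of $e$ has no isotropic vector, and has at most one of the pairwise orthogonal vectors $e+y_i$. So $S$ is $(k,2)$-orthogonal, of size $F_k$.
\end{example}

\begin{example}\label{ex:3}
Let $k=3$, $q$ odd and $d,\delta\ge1$. Take disjoint generators $V_1,V_2$, vectors $v_i\in V_i$ with $\B(v_1,v_2)=1$, and an orthogonal basis $Z$ of $(V_1+V_2)^\perp$. Let $S$ be the union of the independent sets
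\[
V_1^*\cup\{z+v_1:z\in Z\},\qquad V_2^*\cup\{z-\B(z,z)v_2:z\in Z\},\qquad Z .
\]
Each $z\in Z$ has just two neighbours, and they are orthogonal. So $S$ is triangle-free, of size $F_3$.
\end{example}

The construction for odd $q$, $\delta\ge1$ and general $k$ is longer and is given in Proposition~\ref{prop:constr}. We end with some sets that exist only in small dimension.

\begin{example}\label{ex:4}
The following sets are triangle-free.
\begin{enumerate}[(i)]
\item For $q\ge3$ and $d=0$: an orthogonal basis together with its multiple by a scalar other than $0,1$. The size is $2n$.
\item For even $q$ and the dot product on $\F_q^2$: the set $\langle e\rangle^*\cup\{e_1,e_2\}$, of size $q+1$.
\item For the dot product on $\F_2^n$, $n\geq 3$: write the space as the orthogonal sum of $\F_2^{n-2}$ and an alternating plane $\langle v,w\rangle$. Take $v$, $w$ and $e_i,\ e_i+v,\ e_i+w$ for $i\le n-2$. The size is $3n-4$.
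\item For the dot product on $\F_2^6$: the $16$ vectors $e_1+\dots+e_5$, $e_i$ $(i\le5)$ and $e_i+e_j+e_6$ $(i<j\le5)$. They induce the Clebsch graph.
\end{enumerate}
\end{example}

\section{Main results}

\begin{theorem}\label{thm:k}
Let $k\ge3$ and let $q\ge2k-3$ be a prime power. Suppose that $n\ge6$ if $\delta=0$, and that $n\ge2k^2$ if $\delta\ge1$. Then
\[
\S_{k,2}(q,n,\B)=F_k .
\]
For $k\ge4$, every $(k,2)$-orthogonal set of this size lies in $V_1^\perp\cup\dots\cup V_{k-1}^\perp$ for some generators $V_1,\dots,V_{k-1}$.
\end{theorem}

For instance, if $q$ and $n$ are odd, the answer is $(k-1)(q^{(n-1)/2}-1)+\binom k2$. For $k=3$ no hypothesis is needed.

\begin{theorem}\label{thm:3}
For every prime power $q$, every $n\ge1$ and every $\B$ we have $\S_{3,2}(q,n,\B)=F_3$, with exactly the following exceptions.
\begin{enumerate}[(i)]
\item If $q\ge3$ and $d=0$, then $\S_{3,2}=2n$.
\item If $q$ is even, $n=2$ and $\B$ is the dot product, then $\S_{3,2}=q+1$.
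\item If $q=2$, $\B$ is the dot product and $n=1,4,5,6$, then $\S_{3,2}=1,8,11,16$ respectively.
\end{enumerate}
\end{theorem}

Consider, in particular, families of non-empty subsets of $\{1,\dots,n\}$ in which any three members include two with even intersection. The largest such family has $1,3,5,8,11,16$ members for $n=1,\dots,6$. It has $2^{(n+1)/2}+1$ members for odd $n\ge7$, and $2^{n/2+1}-3$ members for even $n\ge8$.

One might hope that the formula of Theorem~\ref{thm:k} holds for all $q$ and $k$ once $n$ is large. This is false over every finite field.

\begin{proposition}\label{prop:fail}
If $d\ge m\ge1$ and $k=(2m+2)^{q-1}+2$, then $\S_{k,2}\ge q^{d+m-2}-1$. So for fixed $q$, the quantity $\liminf_{n\to\infty}\S_{k,2}/q^d$ grows faster than any power of $k$.
\end{proposition}

When $q$ is odd and $\delta=1$, the dimension must also grow with $k$ for the formula to hold; see Remark~\ref{rem:n}. We do not know the exact value of $\S_{k,2}$ for $k\ge4$ and $q<2k-3$, and we do not claim that the threshold $2k-3$ is optimal. We can show that the main term stays correct far beyond it.

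\begin{theorem}\label{thm:asym}
If $d\ge3$ and $2\le k\le q^2$, then
\[
\S_{k,2}\le\frac{q^2+q-1}{q^2-k+1}\,(k-1)(q^d-1)+\binom{n+k-1}{k-1}.
\]
\end{theorem}

The expected size of the intersection of two random generators is bounded in terms of $q$. So a union of $k-1$ random generators gives $\S_{k,2}\ge(k-1-o(1))q^d$ as $n\to\infty$. For large $n$, Theorem~\ref{thm:asym} is therefore asymptotically sharp when $q\to\infty$ and $k=o(q^2)$. By contrast, \eqref{eq:MP} is asymptotically sharp only when $k=o(q)$ and $\delta=0$.

\subsection{Outline of the proofs}
Call a generator rich if its intersection with $S$ cannot be covered by $r$ of its hyperplanes. Each rich generator lowers by one the clique number of the part of $S$ that is not orthogonal to it. In what remains, all independent sets are small. A graph of bounded clique number with small independent sets has nearly twice as many non-edges as Tur\'an's theorem guarantees. Comparing this with the eigenvalue bound on orthogonal pairs shows that an extremal set has $r$ rich generators, and a double count then gives $c_k$. This refines the proof of~\eqref{eq:MP}, which uses Tur\'an's theorem itself.

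The proof of Theorem~\ref{thm:3} combines rich generators with the inductive decomposition of~\cite{AM,MP} for $q\ge3$, and with passage to quotient spaces for $q=2$. Theorem~\ref{thm:asym} is proved by averaging over cones whose base is an elliptic quadric.

\section{Preparations}

The first lemma is essentially \cite[Lemma~3]{AM}.

\begin{lemma}\label{lem:ind}
Let $I$ be an independent set of non-zero vectors, and let its isotropic elements span a space $W$ of dimension $a$. Then $W$ is totally isotropic and $I$ has at most $n-2a$ non-isotropic elements. In particular $|I|\le q^a-1+n-2a$. If moreover $a\ge1$ and $I\cap v^\perp=\emptyset$ for some $v$, then $|I|\le q^a-q^{a-1}+n-2a$.
\end{lemma}

\begin{proof}
The non-isotropic elements are pairwise orthogonal, and hence linearly independent, in $W^\perp/W$. The last claim follows by removing the hyperplane $W\cap v^\perp$ from $W$.
\end{proof}

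For $q\ge3$, the quantity $q^a-2a$ is non-decreasing in $a$. For $q=2$ it is convex.

\begin{lemma}\label{lem:D}
Let $D$ be a $(k,2)$-orthogonal set of non-isotropic vectors, and let $R(\cdot,\cdot)$ denote Ramsey numbers.
\begin{enumerate}[(i)]
\item We have $|D|<\binom{n+r}{r}$.
\item If $k=3$, then $|D|\le\max\{2n,R(3,n)-1\}$.
\item If $D\subset V^\perp$ for a generator $V$, then $|D|\le\delta r$, and independent subsets of $D$ have size at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $R(k,n+1)\le\binom{n+r}r$. Part (ii) is \cite[Lemma~3.10]{MP} and rests on an observation of Deaett~\cite{Dea}. If $D$ contains an orthogonal basis, then two adjacent vectors outside the basis would have a common neighbour in it. So the rest of $D$ is independent and $|D|\le 2n$.

For (iii), pass to $V^\perp/V$. If $\delta=1$, then $D$ is a clique. If $\delta=2$, orthogonality is a perfect matching on the points of this anisotropic plane, so $D$ is a union of two cliques.
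\end{proof}

For $d\ge2$ we use the following standard facts about polar spaces; see \cite[Chapter~2]{BvM}. Let $q$ be odd and $\eta=\delta$, or let $\B$ be alternating and $\eta=1$. Put $\theta_j=(q^j-1)/(q-1)$. There are $L$ isotropic points, each orthogonal to $K$ others, where
\[
L=(q^{d+\eta-1}+1)\theta_d,\qquad K=q(q^{d+\eta-2}+1)\theta_{d-1}.
\]
Apart from $K$, the eigenvalues of the orthogonality graph on these points are $q^{d-1}-1$ and $-q^{d+\eta-2}-1$. Since $(K+1-q^{d-1})/L=\theta_{d-1}/\theta_d$, every real function $w$ on the isotropic points satisfies
\begin{equation}\label{eq:eig}
\sum_{P\perp P'}w(P)w(P')\le\frac{\theta_{d-1}}{\theta_d}\Big(\sum_Pw(P)\Big)^2+q^{d-1}\sum_Pw(P)^2 .
\end{equation}
The sum on the left includes the terms with $P=P'$.

\begin{lemma}\label{lem:count}
Let $d\ge2$ and let $X$ be a set of non-zero vectors. Suppose that $\delta=0$ or that all elements of $X$ are isotropic. Then the number $O(X)$ of pairs $(x,y)\in X^2$ with $\B(x,y)=0$ satisfies
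\[
O(X)\le\frac{|X|^2}q+(q^d-q^{d-1})|X| .
\]
\end{lemma}

\begin{proof}
Let $\delta=0$, and let $\psi$ be a non-trivial additive character of $\F_q$. For $t\ne0$, the matrix $(\psi(t\B(x,y)))_{x,y\in\F_q^n}$ is $q^d$ times a unitary matrix. Hence
\[
O(X)-\frac{|X|^2}{q}=\frac1q\sum_{t\ne0}\sum_{x,y\in X}\psi(t\B(x,y))\le\frac{q-1}q\,q^d|X| .
\]
If $q$ is even and $n$ is odd, apply this in $e^\perp$. If $q$ is odd and $\delta\geq 1$, apply \eqref{eq:eig} with $w(P)=|X\cap P|\le q-1$.
\end{proof}

The next lemma is an average degree form of a bound of Fajtlowicz~\cite{Faj}, proved by the method of Motzkin and Straus~\cite{MS}. We claim no novelty for it: to our knowledge, a stronger local version was obtained along these lines by Abiad, Kumar and Pragada~\cite{AKP}.

\begin{lemma}\label{lem:graph}
Let a graph on a non-empty set $X$ have clique number at most $t$ and independence number at most $\alpha$. Let $M$ be the number of non-adjacent pairs $(x,y)\in X^2$, including those with $x=y$. Then
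\[
M+\alpha|X|\ge 2|X|^2/t .
\]
\end{lemma}

\begin{proof}
Write $x\not\sim y$ if $x,y$ are equal or non-adjacent. Let $w$ be a probability vector on $X$ minimising $\sum_{x\not\sim y}w_xw_y+\alpha\sum_xw_x^2$. Let $\lambda$ be the minimum and $U$ the support of $w$. The partial derivatives at all $v\in U$ are equal, so
\[
\sum_{y\not\sim v}w_y+\alpha w_v=\lambda\qquad(v\in U).
\]
Among the largest cliques in $U$, choose one, $C$, of greatest weight. Every $y\in U$ satisfies $y\not\sim v$ for at least one $v\in C$. Let $A_v$ be the set of $y\in U$ for which $v$ is the only such element of $C$.

The set $A_v$ is independent, since otherwise $v$ could be replaced in $C$ by two vertices. Also $w_y\le w_v$ for $y\in A_v$, since $v$ can be replaced by $y$. So $A_v$ has weight at most $\alpha w_v$, and
\[
2\le\sum_{v\in C}\Big(\sum_{y\not\sim v}w_y+\sum_{y\in A_v}w_y\Big)\le t\lambda .
\]
Finally, the uniform vector shows that $\lambda\le(M+\alpha|X|)/|X|^2$.
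\end{proof}

Given a $(k,2)$-orthogonal set $S$, call a non-zero totally isotropic subspace $V$ \emph{rich} if $S\cap V$ is not contained in a union of $r$ proper subspaces of $V$.

\begin{lemma}\label{lem:rich}
If $V_1,\dots,V_s$ are distinct rich generators, then $s\le r$, and every clique in $S\setminus(V_1^\perp\cup\dots\cup V_s^\perp)$ has size at most $r-s$. For $s=1$ this holds for any rich subspace.
\end{lemma}

\begin{proof}
Suppose not. After discarding vertices or generators, we have such a clique $C$, possibly empty, with $|C|+s=r+1$. For $j=1,\dots,s$ in turn, choose $x_j\in S\cap V_j$ outside $y^\perp$ for all $y\in C\cup\{x_1,\dots,x_{j-1}\}$, and outside $V_l^\perp$ for all $l>j$. These conditions exclude $r$ proper subspaces of $V_j$, so the choice is possible. The result is a clique of size $r+1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:k}}

The case $k=3$ is contained in Theorem~\ref{thm:3}. So we assume that $r\ge3$, which gives $q\ge2r-1\ge5$ and $d\geq 3$.

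\subsection{The lower bound}
By Examples~\ref{ex:1} and~\ref{ex:2}, only the case of odd $q$ and $\delta\ge1$ remains.

\begin{lemma}\label{lem:ext}
Let $q\ge r$ be odd and let $H$ be a hyperbolic space of dimension $2m$. Let $\epsilon\in\{0,1\}$ have the parity of $m$. Let $R_1,\dots,R_r$ be totally isotropic subspaces of dimension $\rho<m/2$, any two of which meet in dimension $\epsilon$. Then there are generators $W_i\supset R_i$ with $W_i\cap W_j=R_i\cap R_j$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Fix a family $\mathcal F$ of generators. Let $\mathcal F'=\mathcal F$ if $\rho-\epsilon$ is even, and let $\mathcal F'$ be the other family otherwise. We choose $W_1,W_2,\ldots\in\mathcal F$ in turn. At step $i$, put $K_j=W_j$ for $j<i$ and $K_j=R_j$ for $j>i$. We require that $W_i\cap K_j=R_i\cap R_j$ for all $j\ne i$. The earlier steps ensure that $R_i\cap K_j=R_i\cap R_j$.

Let $K_j'=R_i+(K_j\cap R_i^\perp)$. For $j<i$ this is a generator meeting $W_j$ in codimension $\rho-\epsilon$, so it lies in $\mathcal F'$. For $j>i$ it has dimension less than $m$, and we enlarge it to a member of $\mathcal F'$.

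In the hyperbolic space $R_i^\perp/R_i$, each family has $\prod_{h=1}^{m-\rho-1}(q^h+1)$ members. Each generator is disjoint from $q^{\binom{m-\rho}2}$ others, which all lie in one family. Their proportion in that family is
\[
\prod_{h=1}^{m-\rho-1}(1+q^{-h})^{-1}>1-\frac1{q-1}.
\]
Since $r-1\le q-1$, some generator $W_i\supset R_i$ satisfies $W_i\cap K_j'=R_i$ for all $j\ne i$. It lies in $\mathcal F$, because $(m-\rho)+(\rho-\epsilon)$ is even. As $W_i\subset R_i^\perp$, we have $W_i\cap K_j\subset W_i\cap K_j'=R_i$, which gives the requirement.
\end{proof}

\begin{proposition}\label{prop:constr}
If $q\ge r$ is odd, $\delta\ge1$ and $n\ge2k^2$, then $\S_{k,2}\ge F_k$.
\end{proposition}

\begin{proof}
Let $E$ be the anisotropic summand of $\F_q^n$. Let $\bar E=\{\bar z:z\in E\}$ be a new copy of $E$ with the form negated. The orthogonal sum $H=\F_q^n\oplus\bar E$ is hyperbolic of dimension $2m$, where $m=d+\delta$. Let $\pi:H\to\F_q^n$ be the projection, and let $\epsilon\in\{0,1\}$ have the parity of $m$. Choose an isometry $\sigma$ of $E$ with $\sigma^2=1$ whose fixed space has dimension $\epsilon$.

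Every non-degenerate space of dimension less than $n$ embeds in $\F_q^n$. So there are linear maps $a_i$ $(1\le i\le r)$ and $b_{ij}$ $(1\le i<j\le r)$ from $E$ to $\F_q^n$, with pairwise orthogonal images, such that each $a_i$ preserves the form and each $b_{ij}$ negates it. Define
\[
x_{ii}(z)=a_i(z),\qquad x_{ij}(z)=a_i(z)+a_j(\sigma z)+b_{ij}(z),\qquad x_{ji}(z)=x_{ij}(\sigma z)\qquad(i<j).
\]
Then $\B(x_{ij}(z),x_{il}(z'))=\B(z,z')$ for all $i,j,l$. Put $E_{ij}=x_{ij}(E)=E_{ji}$. These anisotropic spaces, for $i\le j$, form a direct sum. Moreover $E_{ij}\perp E_{lh}$ whenever $\{i,j\}\cap\{l,h\}=\emptyset$.

Let $R_i\subset H$ be spanned by the vectors $x_{ij}(z)+\bar z$ with $1\le j\le r$ and $z\in E$. It is totally isotropic, of dimension $\delta r<m/2$. For $i\ne j$,
\[
R_i\cap R_j=\{x_{ij}(z)+\bar z:\sigma z=z\}.
\]
This space has dimension $\epsilon$ and is disjoint from $\F_q^n$. Take $W_i$ from Lemma~\ref{lem:ext} and put $V_i=W_i\cap\F_q^n$. As $\dim V_i\geq m-\delta=d$, the $V_i$ are generators of $\F_q^n$. They are pairwise disjoint, and $E_{ij}\subset\pi(W_i)\subset V_i^\perp$.

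Let $S$ consist of $V_1^*,\dots,V_r^*$ and an orthogonal basis of each $E_{ij}$ with $i\le j$. Then $|S|=F_k$. Label the basis vectors of $E_{ij}$ by the set $\{i,j\}$, and let $C\subset S$ be a clique. The labels occurring in $C$ are distinct and pairwise intersecting, so they have a common element or form a triangle. In either case their number is at most the size of their union $J$. Also, $C$ has no vector in $V_i$ for $i\in J$, and at most one for each $i\notin J$. Hence $|C|\le r$.
\end{proof}

\subsection{The upper bound}
Let $S$ be $(k,2)$-orthogonal with $|S|\ge F_k$, and let $V_1,\dots,V_s$ be all its rich generators. We first show that $s=r$.

Suppose that $t=r-s\ge1$. Let $X$ be the set $S\setminus\bigcup_jV_j^\perp$ if $\delta=0$, and the set of its isotropic elements if $\delta\ge1$. By Lemma~\ref{lem:rich}, cliques in $X$ have size at most $t$. A union of $r$ hyperplanes of a generator has at most
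\[
\alpha=q^{d-1}+(r-1)(q^{d-1}-q^{d-2})
\]
elements. Since $X$ misses the rich generators, it has at most $\alpha-1$ elements in any generator. An independent subset of $X$ that does not lie in a generator can occur only if $\delta=0$. By Lemma~\ref{lem:ind} it then has at most $q^{d-1}+1\le\alpha-1$ elements.

Apply Lemma~\ref{lem:graph} with independence number at most $\alpha-1$ and $M\le O(X)+|X|$. Together with Lemma~\ref{lem:count} this gives
\[
\frac{2|X|^2}t\le\frac{|X|^2}q+(q^d-q^{d-1}+\alpha)|X| .
\]
Rearranging,
\[
|X|\le(t-\Delta)q^d,\qquad\text{where}\quad\Delta=t\,\frac{q-t-r+1+(r-1)/q}{2q-t}.
\]
We claim that $\Delta\ge1/6$. The ratio $(q-t-r+1)/(2q-t)$ increases with $q$, so there are three cases.
\begin{itemize}
\item If $t<r$, then $\Delta\ge t(r-t)/(4r-2-t)\ge(r-1)/(4r-3)\ge1/5$.
\item If $t=r$ and $q\ge2r$, then $\Delta\ge1/3$.
\item If $t=r$ and $q=2r-1$, then $\Delta=(r^2-r)/(6r^2-7r+2)\ge1/6$.
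\end{itemize}

If $\delta=0$, then $V_j^\perp=V_j$, and so $|S|\le(r-\frac16)q^d$. But $F_k>rq^d-rq$, and $rq\le q^3/6\leq q^d/6$. This is a contradiction.

If $\delta\ge1$, the isotropic vectors of $V_j^\perp$ lie in $V_j$. So Lemma~\ref{lem:D}(i) gives $|S|\le(r-\frac16)q^d+\binom{n+r}r$. We have $d\ge k^2-1\ge2(r+3)$, whence $(20/9)^d\ge3^{r+3}$. Therefore
\[
\binom{n+r}r\le3^r\Big(\frac32\Big)^n\le3^r\Big(\frac94\Big)^{d+1}\le\frac{5^d}{12}\le\frac{q^d}{12}.
\]
Thus $|S|<rq^d\le F_k$, again a contradiction.

So $s=r$, and Lemma~\ref{lem:rich} gives $S\subset V_1^\perp\cup\dots\cup V_r^\perp$. Let $D$ be the set of non-isotropic elements of $S$. Define $\omega$ by $|\bigcup_jV_j^*|=r(q^d-1)-(q-1)\omega$. It remains to prove that
\begin{equation}\label{eq:goal}
|D|-(q-1)\omega\le c_k .
\end{equation}

\textbf{Case 1:} $\delta=0$. Here $D=\emptyset$, and $\omega$ is at least the number of $V_j$ that are not disjoint from all earlier ones. If $q$ and $d$ are odd, two generators of the same family always meet, so $\omega\ge r-2$. For the dot product with $q$ even, any two generators meet, so $\omega\ge r-1$. In the other cases $c_k=0$. This proves \eqref{eq:goal}.

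For the remaining cases put $D_j=D\cap V_j^\perp$, and let $D_j^\circ$ be the set of elements of $D_j$ that lie in no other $D_l$. Lemma~\ref{lem:rich}, applied to the other $r-1$ generators, shows that $D_j^\circ$ is independent. By Lemma~\ref{lem:D}(iii), we have $|D_j|\le\delta r$ and $|D_j^\circ|\le\delta$.

\textbf{Case 2:} $q$ is odd and $\delta\ge1$. Each element of $D$ is counted at least twice in the following sum, so
\begin{equation}\label{eq:double}
2|D|\le\sum_{j=1}^r\big(|D_j|+|D_j^\circ|\big)\le\delta r(r+1)=2c_k .
\end{equation}

\textbf{Case 3:} $q$ is even and $n$ is odd. At most $r$ elements of $D$ lie in the sets $D_j^\circ$. Any other element has the form $u+\lambda e$, where $\lambda\ne0$ and $u$ lies in two of the $V_j$.

At most $\omega$ points $P$ lie in two of the $V_j$. For each of them, $D\cap(P+\langle e\rangle)$ is a clique, and so has at most $r\le q-1$ elements. A multiple of $e$ is adjacent to every other element of $D$. So either $D\subset\langle e\rangle$ and $|D|\le r$, or $D$ contains at most $r-1$ multiples of $e$. In both cases $|D|\le2r-1+(q-1)\omega$, which is \eqref{eq:goal}. \qed

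\begin{remark}\label{rem:n}
Let $n\ge7$ be odd, and let $q$ be odd and large in terms of $n$ and $k\geq 4$. The proof of the upper bound still applies. If $|S|=F_k$, then equality holds in \eqref{eq:double}. So $D_j^\circ=\{x_j\}$, each $D_j$ is a clique of size $r$, and no vector lies in three of the $D_j$. By Lemma~\ref{lem:rich} there is some $x_{jl}\in D_j\cap D_l$ for all $j\neq l$, and $\{x_j,x_l,x_{jl}\}$ is not a triangle. Hence $x_1,\dots,x_r$ are pairwise orthogonal. The value $F_k$ can therefore be attained only if $n\ge k-1$.
\end{remark}

\begin{remark}
Let $q$ be odd and $2\le r\le(q+1)/2$. By the Klein correspondence, the case $n=6$, $\delta=0$ shows that the largest set of lines of $\mathrm{PG}(3,q)$ without $r+1$ pairwise skew members has size $r(q^2+q)+2$. This problem was studied by Ihringer~\cite{Ihr}, whose general theorem covers $16r\le q^{2/3}$ in this case.
\end{remark}

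\section{Proof of Theorem~\ref{thm:3} for $q\ge3$}

The lower bounds are given by Examples~\ref{ex:1}--\ref{ex:4}. Let $S$ be triangle-free, and put
\[
U=2(q^d-1)+3\delta .
\]
We have $F_3=U$, except for the dot product with $q$ and $n$ even, where $F_3=U-(q-1)$. We call this the \emph{special case}. We prove the upper bounds of the theorem by induction on $d$. All of them are at most $U$, so the bound $U$ may be used in lower dimensions.

\textbf{Case 1:} there is a rich generator $V$. By Lemma~\ref{lem:rich}, the set $I=S\setminus V^\perp$ is independent, so $|I|\le q^d-1+\delta$. By Lemma~\ref{lem:D}(iii), $|S\cap V^\perp|\le q^d-1+2\delta$. Hence $|S|\le U$.

In the special case every generator meets $V$, and Lemma~\ref{lem:ind} gives $|I|\le\max\{q^d-q,\,q^{d-1}+1\}$. This yields $|S|\le q+1$ for $d=1$, and $|S|\le F_3$ for $d\ge2$.

Assume from now on that no generator is rich. If $d\le1$, then $n\le4$ and $S$ has no isotropic vector. So $|S|\le2n$ by Lemma~\ref{lem:D}(ii). This suffices: for $d=1$ we have $2n=4+2\delta\le U$, and $4\le q+1$. Now let $d\ge2$.

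\textbf{Case 2:} $S$ contains adjacent vectors $v,w$ with $w$ isotropic. As in~\cite{AM,MP}, write
\[
S=N(v)\cup N(w)\cup\big(S\cap\{v,w\}^\perp\big).
\]
The plane $\langle v,w\rangle$ is non-degenerate and contains a non-zero isotropic vector. So $\{v,w\}^\perp$ is non-degenerate, with parameters $d-1$ and $\delta$.

The set $N(v)$ is independent and misses $v^\perp$. If its isotropic elements span a generator, they lie in two hyperplanes of it, and so $\deg v\le2(q-1)q^{d-2}+\delta$. Otherwise Lemma~\ref{lem:ind} gives $\deg v\le(q-1)q^{d-2}+2+\delta$, which is no larger. The same holds for $w$. By induction,
\[
|S|\le4(q-1)q^{d-2}+2\delta+2(q^{d-1}-1)+3\delta=U-2\big((q-1)(q-2)q^{d-2}-\delta\big).
\]
This is at most $U$, and it is at most $U-(q-1)$ when $\delta=0$.

\textbf{Case 3:} no isotropic vector of $S$ has a neighbour. The isotropic vectors then lie in a generator, which is not rich, so there are at most $2q^{d-1}-2$ of them. We have
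\[
F_3-(2q^{d-1}-2)\ge4\cdot3^{d-1}+3\delta,
\]
and Lemma~\ref{lem:D}(ii) shows that the number of non-isotropic vectors does not exceed the right side. Indeed, for $d=2$ and $n=4,5,6$ the lemma gives $8,13,17$, since $R(3,n)=9,14,18$. For $d\ge3$ it gives at most $\binom{2d+3}2\le4\cdot3^{d-1}$. \qed

\section{Proof of Theorem~\ref{thm:3} for $q=2$}

Put $h(m)=2^{\lfloor m/2\rfloor+1}-2$. In a non-degenerate space of dimension $m$ over $\F_2$, a triangle-free set of non-zero isotropic vectors has size at most $h(m)$ \cite[Propositions~6.3 and~6.4]{MP}. Indeed, if the set has an edge $vw$, then $\deg v,\deg w\le2^{\lfloor m/2\rfloor-1}$, and one applies induction in $\{v,w\}^\perp$. If it has no edge, it lies in a generator. With Example~\ref{ex:1}, this settles the alternating form.

Now let $\B$ be the dot product, and let $f(n)$ be the value claimed in the theorem. The lower bounds come from Examples~\ref{ex:1}, \ref{ex:2} and~\ref{ex:4}. The upper bound is trivial for $n\le2$. We take $n\ge3$ and use induction on $n$. We shall use the fact that every orthonormal basis of $\F_2^n$ has sum $e$, which holds because $x\cdot e=x\cdot x$.

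Quotient spaces will give rise to multisets. Call a multiset of non-zero vectors \emph{admissible} if no isotropic vector is repeated and no three members are pairwise non-orthogonal. Let $f^*(m)$ be the largest size of an admissible multiset in a non-degenerate space of dimension $m$. A repeated vector $x$ occurs exactly twice, and all other members lie in $x^\perp$. So for $m<n$ we have $f^*(m)\le\max\{f(m),h(m),f^*(m-1)+2\}$. It follows that $f^*(1),\dots,f^*(5)$ are at most $2,4,6,8,11$, and that
\begin{equation}\label{eq:fstar}
f^*(m)\le\begin{cases}h(m)+2,&m\text{ even};\\ h(m)+5,&m\text{ odd}.\end{cases}
\end{equation}
Moreover, an admissible multiset of size $6$ in dimension $3$ consists of three repeated vectors, so it has no isotropic member.

Let $S\subset\F_2^n$ be a $(3,2)$-orthogonal set of maximum size. We distinguish three cases.

\subsection{No isotropic vectors}
Let $g(n)$ be the largest size of a triangle-free set of non-isotropic vectors. We show that $g(n)\le f(n)$. For $n=3,4$ this follows from $g(n)\le2^{n-1}$.

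For odd $n$, the non-zero vectors of $e^\perp$ are partitioned by $2^d+1$ generators $V$, forming a symplectic spread. The sets $e+V$ are cliques and cover all non-isotropic vectors. Hence
\begin{equation}\label{eq:spread}
g(2d+1)\le2(2^d+1),
\end{equation}
and the same bound holds for admissible multisets of non-isotropic vectors. In particular $g(5)\le10$.

The next lemma says that the symplectic space $W(5,2)$ has no $2$-ovoid; see~\cite{BBIR} for this point of view. We do not claim it as new, but include a proof.

\begin{lemma}
We have $g(7)\le17$.
\end{lemma}

\begin{proof}
Suppose that $e+C$ is triangle-free, where $C\subset e^\perp$ and $|C|=18$. Then $0\notin C$, since otherwise a spread gives $|C|\le10$. Every generator belongs to a spread, so every generator contains exactly two elements of $C$.

A non-zero vector of $e^\perp$ lies in $15$ generators, and two distinct orthogonal ones lie in $3$. So for non-zero $u\in e^\perp$, the size of $C\cap u^\perp$ is $6$ if $u\in C$ and $10$ otherwise. Join $x,y\in C$ when $e+x$ and $e+y$ are adjacent, that is, when $x\cdot y=0$. This graph is $5$-regular and triangle-free.

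Let $x,y\in C$ be distinct and not joined, with $\mu$ common neighbours. Counting the elements of $C$ in $x^\perp$, $y^\perp$ and $(x+y)^\perp$ gives $18+2\mu\in\{18,22\}$. So $\mu\in\{0,2\}$.

Fix $x\in C$, with neighbours $y_1,\dots,y_5$. Each pair $y_i,y_j$ has a second common neighbour $y_{ij}$. These ten vertices are distinct, because $\mu\le2$. So we have found $16$ vertices, and they include all neighbours of the $y_i$.

The vertex $y_{12}$ has three neighbours besides $y_1,y_2$, and only two vertices remain. So it is joined to some $y_{ij}$, and $i,j\notin\{1,2\}$ as there are no triangles. Say it is joined to $y_{34}$. The second common neighbour of $y_{12}$ and $y_3$ must then be $y_{35}$. Likewise $y_{12}$ is joined to $y_{45}$. By symmetry, the $16$ vertices form a component. The other two vertices cannot have degree $5$, a contradiction.
\end{proof}

Adding a new coordinate vector shows that $g(6)\le g(7)-1\le16$.

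Now let $n\ge8$, and take $v\ne e$ in a triangle-free set of non-isotropic vectors. The set $N(v)$ is orthonormal. It is not a basis, since then $v=e$. For odd $n$ it does not have size $n-1$ either: it would extend to an orthonormal basis, and $v\cdot v=1$ would again force $v=e$. Thus $1+\deg v\le2d$. Passing to $v^\perp$ gives $g(n)\le g(n-1)+2d$.

For $d\ge4$ we have $g(2d-1)\le2^d+1$ by induction. Therefore
\[
g(2d)\le2^d+1+2d\le2^{d+1}-3,\qquad g(2d+1)\le2^d+1+4d\le2^{d+1}+1 .
\]

\subsection{An isotropic vector but no totally isotropic plane}
Suppose that $S$ contains an isotropic vector $w$, but contains no set $V^*$ with $V$ totally isotropic of dimension two. Let $Y$ be the multiset obtained by projecting $(S\cap w^\perp)\setminus\{w\}$ to $w^\perp/\langle w\rangle$. By the hypothesis, $Y$ is admissible. So
\[
|S|=1+\deg w+|Y|\le1+\deg w+f^*(n-2).
\]
Let $a$ be the dimension spanned by the isotropic elements of $N(w)$. If $a\ge1$, then $\deg w\le2^{a-1}+n-2a$ by Lemma~\ref{lem:ind}. If $a=0$, then $\deg w\le n$, with equality only if $w=e$.

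For $n\ge8$ we get $\deg w\le2^{d-1}+1$. By \eqref{eq:fstar}, $|S|\le3\cdot2^{d-1}+5\le2^{d+1}-3\le f(n)$.

For $n\le7$ we get $\deg w\le n-1$ unless $w=e$, which requires $n$ to be even. This gives $|S|\le5,11,15$ for $n=3,5,6$ respectively. For $n=4$ it gives $|S|\le8$ if $w\ne e$. If $n=4$ and $w=e$, then all members of $Y$ are isotropic, and $|S|\le1+4+h(2)=7$.

For $n=7$ we have $|S|\le17$ unless $\deg w=6$. This can happen in two ways.

First, let $N(w)=\{v\}\cup T$, with $v$ isotropic and $T$ orthonormal of size $5$. Then $v+T$ is an orthonormal basis of $\{v,w\}^\perp$. So two adjacent vectors of $S\cap\{v,w\}^\perp$ would have a common neighbour in $T$. This set is therefore independent, and has size at most $5$ by Lemma~\ref{lem:ind}. Hence $|S|\le\deg v+\deg w+5\le17$.

Second, let $N(w)=T$ be orthonormal of size $6$. Extend $T$ to an orthonormal basis by a vector $z$. As $w$ is isotropic, it is the sum of $T$, and $e=w+z$. An isotropic $x\in S\cap w^\perp$ is thus orthogonal to $z$. If $x$ had a neighbour in $S\cap w^\perp$, the two would have a common neighbour in $T$. So each isotropic member of $Y$ is orthogonal to all members of $Y$, and there are at most three isotropic members.

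If $Y$ has an isotropic member $\bar x$, we project the non-isotropic members to $\bar x^\perp/\langle\bar x\rangle$ and obtain $|Y|\le3+f^*(3)\le9$. If it has none, then $|Y|\le10$ by \eqref{eq:spread}. In both cases $|S|\le17$.

\subsection{A totally isotropic plane}
Let $V$ be a totally isotropic subspace of largest dimension $a$ with $V^*\subset S$, and suppose that $a\ge2$. No vector space is a union of two proper subspaces, so $V$ is rich. By Lemma~\ref{lem:rich}, $I=S\setminus V^\perp$ is independent.

Suppose first that $a=d$. Then $|S\cap V^\perp|\le2^d-1+2\delta$ and $|I|\le\max\{n,2^d-1+\delta\}$. This gives $|S|\le7,10,14$ for $n=4,5,6$, and $|S|\le2^{d+1}+1$ for odd $n\ge7$. For even $n\ge8$, every generator contains $e$, while $e\notin I$. So Lemma~\ref{lem:ind} gives $|I|\le2^d-2$, and $|S|\le2^{d+1}-3$.

Now suppose that $a<d$, so that $d\ge3$. If a subspace $W$ is rich, then $S\setminus W^\perp$ is independent, and so $S\cup W^*$ is triangle-free. By maximality, $W^*\subset S$. Hence no subspace of dimension greater than $a$ is rich. This has two consequences.

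The first is that $S$ has at most $3\cdot2^{d-2}-1$ elements in any generator. By Lemma~\ref{lem:ind},
\begin{equation}\label{eq:I}
|I|\le\max\{n,\ 3\cdot2^{d-2}-1+\delta\}.
\end{equation}

The second is that $|S\cap(x+V)|\le2^{a-1}$ for every isotropic $x\in V^\perp\setminus V$. Indeed, $S\cap\langle V,x\rangle$ is covered by two hyperplanes of $\langle V,x\rangle$. One of them must be $V$, and the other contains at most half of $x+V$.

Project $(S\cap V^\perp)\setminus V$ to $V^\perp/V$, which has dimension $m=n-2a$. Suppose that the image has $b$ distinct isotropic vectors, and $c$ non-isotropic vectors counted with multiplicity. Then $b\le h(m)$ and $b+c\le f^*(m)$. Since $2^{a-1}h(m)=2^d-2^a$, we obtain from \eqref{eq:fstar} that
\[
|S\cap V^\perp|\le2^a-1+2^{a-1}b+c\le2^d-1+f^*(m)-h(m)\le2^d+1+3\delta .
\]
With \eqref{eq:I}, this gives $|S|\le15$ for $n=6$, and $|S|\le7\cdot2^{d-2}+4\delta\le f(n)$ for $n\ge8$.

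For $n=7$ we have $a=2$ and $m=3$. So $b\le2$ and $b+c\le6$, with $b+c=6$ only if $b=0$. Hence $2b+c\le7$, and $|S|\le7+3+7=17$. \qed

\section{Proofs of Proposition~\ref{prop:fail} and Theorem~\ref{thm:asym}}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let $W$ be totally isotropic of dimension $d-m$, and let $S$ be the set of non-zero isotropic vectors in $W^\perp$. The space $W^\perp/W$ has dimension $\ell=2m+\delta$. By Warning's theorem \cite[Theorem~6.11]{LN} it has at least $q^{\ell-2}$ isotropic vectors. So $|S|\ge q^{d+m-2}-1$.

We bound cliques by the rank argument of Blokhuis and Moorhouse~\cite{BM}. For a clique $C\subset S$, the matrix $(\B(x,y)^{q-1})_{x,y\in C}$ has zeros on the diagonal and ones elsewhere. So its rank is at least $|C|-1$. It is an entrywise power of a matrix of rank at most $\ell$, so its rank is at most $\ell^{q-1}$. Hence $|C|\le(2m+2)^{q-1}+1<k$.
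\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
By Lemma~\ref{lem:D}(i), it suffices to bound the number of isotropic vectors in a $(k,2)$-orthogonal set. For even $q$, the isotropic vectors form a subspace that embeds in a non-degenerate alternating space of dimension $2d$. So we may assume that we are in the setting of \eqref{eq:eig}. Let $X$ be the set of points spanned by our vectors. We may assume that $X$ is non-empty, and we write $|X|=i\theta_d$ with $i$ real.

Put $u=d+\eta-2\ge1$, and let $W$ be totally isotropic of dimension $u-1$. Then $W^\perp/W$ contains $q^2+1$ pairwise non-orthogonal isotropic points. For odd $q$, it contains a four-dimensional subspace with $\delta=2$, whose isotropic points will do. For even $q$, it is alternating of dimension four, and we take an elliptic quadric whose polar form is the given one.

Lift these points to totally isotropic subspaces $U_j\supset W$ of dimension $u$. Let $A_j$ be the set of $q^{u-1}$ points of $U_j$ not in $W$. Points from different $A_j$ are not orthogonal. So for every isometry $\gamma$, at most $r$ of the sets $\gamma A_j$ meet $X$.

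Choose $\gamma$ uniformly at random and put $Z_j=|X\cap\gamma A_j|$. By Witt's theorem, the isometries act transitively on isotropic points, and on ordered pairs of distinct orthogonal isotropic points. By \eqref{eq:eig}, $X$ contains at most $|X|(i+q-1)\theta_{d-1}$ such pairs. Therefore
\[
\E Z_j=\frac{|X|q^{u-1}}L\ge\frac i{q^2+1},\qquad
\frac{\E Z_j(Z_j-1)}{\E Z_j}\le\frac{(i+q-1)\theta_{d-1}(q^{u-1}-1)}K\le\frac{i+q-1}{q^2}.
\]
By the Cauchy--Schwarz inequality,
\[
r\ge\sum_j\Pr(Z_j>0)\ge\sum_j\frac{(\E Z_j)^2}{\E Z_j^2}\ge\frac{iq^2}{q^2+i+q-1}.
\]
Thus $i\le r(q^2+q-1)/(q^2-r)$. The points of $X$ contain $i(q^d-1)$ non-zero vectors, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} A. Abiad, H. Kumar and S. Pragada, \emph{Localization of the Caro--Wei bound and its applications to bipartiteness}, preprint.

\bibitem{AM} O. Ahmadi and A. Mohammadian, \emph{Sets with many pairs of orthogonal vectors over finite fields}, Finite Fields Appl. \textbf{37} (2016), 179--192.

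\bibitem{AlSz} N. Alon and M. Szegedy, \emph{Large sets of nearly orthogonal vectors}, Graphs Combin. \textbf{15} (1999), 1--4.

\bibitem{BBIR} J. Bamberg, A. Bishnoi, F. Ihringer and A. Ravi, \emph{New bounds and constructions for large partial $m$-ovoids and related structures}, arXiv:2406.03043.

\bibitem{Ber} E. R. Berlekamp, \emph{On subsets with intersections of even cardinality}, Canad. Math. Bull. \textbf{12} (1969), 471--474.

\bibitem{BM} A. Blokhuis and G. E. Moorhouse, \emph{Some $p$-ranks related to orthogonal spaces}, J. Algebraic Combin. \textbf{4} (1995), 295--316.

\bibitem{BvM} A. E. Brouwer and H. Van Maldeghem, \emph{Strongly regular graphs}, Cambridge University Press, 2022.

\bibitem{CH} D. Chawin and I. Haviv, \emph{Nearly orthogonal sets over finite fields}, arXiv:2402.08274.

\bibitem{Dea} L. Deaett, \emph{The minimum semidefinite rank of a triangle-free graph}, Linear Algebra Appl. \textbf{434} (2011), 1945--1955.

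\bibitem{Faj} S. Fajtlowicz, \emph{On the size of independent sets in graphs}, Congr. Numer. \textbf{21} (1978), 269--274.

\bibitem{Grav} J. E. Graver, \emph{Boolean designs and self-dual matroids}, Linear Algebra Appl. \textbf{10} (1975), 111--128.

\bibitem{HMMW} I. Haviv, S. Mattheus, A. Milojevi\'c and Y. Wigderson, \emph{Larger nearly orthogonal sets over finite fields}, arXiv:2404.01057.

\bibitem{Ihr} F. Ihringer, \emph{Remarks on the Erd\H{o}s matching conjecture for vector spaces}, arXiv:2002.06601.

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{MP} A. Mohammadi and G. Petridis, \emph{Almost orthogonal subsets of vector spaces over finite fields}, arXiv:2101.09597.

\bibitem{MS} T. S. Motzkin and E. G. Straus, \emph{Maxima for graphs and a new proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965), 533--540.

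\bibitem{Rose} M. Rosenfeld, \emph{Almost orthogonal lines in $E^d$}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{4} (1991), 489--492.

\end{thebibliography}

\end{document}
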